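\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbf P}
\newcommand{\EE}{\mathbf E}
\newcommand{\ep}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}

\begin{document}

\begin{center}
{\Large The potential function, ladder heights and the growth\\[1mm]
of long-range diffusion-limited aggregation}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study diffusion-limited aggregation on $\Z^d$ driven by a random walk with long jumps. For symmetric steps with $p(x)\asymp|x|^{-d-\al}$ and $0<\al\le\max\{3,d\}$, we prove that the aggregate of $n$ particles has diameter $n^{\beta+o(1)}$, where $\beta=\max\{1/\al,\,2/(d+(\al-2)_+)\}$. For $d=1$ this closes the gap in the phase diagram of Amir, Angel, Benjamini and Kozma. We also find the upper mass dimension of the infinite aggregate. For an arbitrary recurrent walk on $\Z$, we show that the diameter is $o(n^2)$ if and only if one of the two ladder heights has finite mean.\footnote{{\it key words}: diffusion-limited aggregation; potential function; ladder height; infinite variance; harmonic measure}
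\end{abstract}

\section{Introduction}

Consider an irreducible random walk $S_n$ on $\Z^d$. Write $X$ for one step, $P_x$ for the law of the walk started at $x$, $p^n(x)=P_0[S_n=x]$ and $p=p^1$. Let $\sigma_B$ and $\bar\sigma_B$ be the first times $n\ge1$ and $n\ge0$, respectively, at which $S_n\in B$. A recurrent walk has the potential function
\[
a(x)=\sum_{n=0}^\infty[p^n(0)-p^n(-x)].
\]
For a finite non-empty set $B$ and $\xi\in B$ put
\begin{equation}\label{u}
u_B(x)=\begin{cases}
a(x-\xi)-E_x[a(S_{\bar\sigma_B}-\xi)]&\text{if the walk is recurrent},\\
P_x[\bar\sigma_B=\infty]&\text{if it is transient}.
\end{cases}
\end{equation}
This function does not depend on $\xi$. It is non-negative, zero on $B$ and harmonic off $B$. Put also
\[
e_B(b)=\mathbf 1_B(b)\sum_xp(x-b)u_B(x),\qquad |e_B|=\sum_be_B(b).
\]

Uchiyama \cite{U} studied $u_B$ for recurrent walks on $\Z$, with no moment assumption and with $B$ allowed to be infinite. He proved that $u_{(-\infty,0]}$ vanishes identically exactly when the ascending ladder height has infinite mean. Here we ask how $u_B$ decays when $B$ is a random set generated by $u_B$ itself.

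Let $A_1=\{0\}$. Given $A_n=B$, choose a pair $(b,x)$ with $b\in B$, $x\notin B$ with probability
\begin{equation}\label{glue}
p(x-b)u_B(x)/|e_B|,
\end{equation}
and put $A_{n+1}=B\cup\{x\}$. This is \emph{long-range diffusion-limited aggregation} (DLA), introduced for $d=1$ by Amir, Angel, Benjamini and Kozma \cite{AABK}. It describes a particle with steps $-X$ that comes from infinity, is conditioned to hit $B$, and sticks at the last site it visits before doing so. We take their gluing formula (\ref{glue}) as the definition. For the simple random walk it gives a version of the model of Witten and Sander \cite{WS}, whose growth exponent for $d\ge2$ is a long-standing problem; see Kesten \cite{K1,K2} for upper bounds. Put
\[
D_n=\operatorname{diam}A_n,\qquad A_\infty=\bigcup_nA_n .
\]

For symmetric walks on $\Z$ with $p(x)\sim c|x|^{-1-\al}$, it is shown in \cite{AABK} and by Amir, Angel and Kozma \cite{AAK} that $D_n$ grows linearly if $\al>3$, and that $D_n=n^{\beta+o(1)}$ with
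\[
\beta=\frac1\al\quad(\al<\tfrac13),\qquad \beta=2\quad(1<\al<2),\qquad \beta=\frac2{\al-1}\quad(2<\al\le3).
\]
For $\frac13<\al<1$ they obtained
\begin{equation}\label{gap}
n^{\max\{2,1/\al\}+o(1)}\le D_n\le n^{2/(\al(2-\al))+o(1)}
\end{equation}
and expected the lower bound to be the truth, which would mean a phase transition at $\al=\frac12$. Amir \cite{A} showed that $A_\infty$ has positive density for $\al>3$, and zero density, with mass exponent $(\al-1)/2$, for $2<\al<3$.

We prove that the lower bound in (\ref{gap}) is sharp. The proof works in every dimension, for recurrent and transient walks, and gives the growth exponent whenever $\al\le\max\{3,d\}$. We know of no earlier determination of it for $d\ge2$. We also determine the size of $A_\infty$. Finally, we show that for every recurrent walk on $\Z$ the ladder heights decide whether the growth is subquadratic.

\section{Statements of results}

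Let $|x|$ be the maximum norm and $Q(z,r)=\{x\in\Z^d:|x-z|\le r\}$. A cube of side $r\in\mathbb N$ is a translate of $\{0,\dots,r-1\}^d$. We write $\wedge$ and $\vee$ for minimum and maximum, and $f\asymp g$ if $f/g$ lies between two positive constants. The hypothesis of Theorems 1 and 2 and of the two propositions is that, for some $\al>0$,
\begin{equation}\tag{H}
p(x)=p(-x)\ \text{ for all }x,\qquad p(x)\asymp|x|^{-d-\al}\ \text{ for all large }|x|.
\end{equation}
Put
\[
\ka=d-(\al\wedge2),\qquad \gamma=\frac{(\al-\ka)_+}2,\qquad \nu=\ka+\gamma=\ka\vee\frac{\al+\ka}2,
\]
\begin{equation}\label{beta}
\beta=\frac1{\al\wedge\nu}=\max\Big\{\frac1\al,\ \frac2{d+(\al-2)_+}\Big\}.
\end{equation}
Under (H) the walk is transient if and only if $\ka>0$. Note that $\ka\ge-1$, $\al+\ka\ge1$ and $\gamma<\al$.

\begin{theorem}\label{T1}
Suppose {\rm(H)}.

{\rm(i)} If $\al\le3\vee d$, then
\[
\lim_{n\to\infty}\frac{\log D_n}{\log n}=\beta\quad\text{a.s.}
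\]
For every $\al>0$ the lower limit is a.s.\ at least $\beta$.

{\rm(ii)} If $d=1$ and $\frac12<\al<1$, then for all $n\ge2$ and $\la\ge1$,
\[
\PP[\la^{-1}<D_n/n^2<\la]\ge1-C\la^{-\al/2}.
\]
\end{theorem}

For $d\le3$ the exponent is given by the following table.
\[
\begin{array}{c|ccc}
\al&(0,d/2]&[d/2,2]&[2,3]\\ \hline
\beta&1/\al&2/d&2/(d+\al-2)
\end{array}
\]

\begin{theorem}\label{T2}
Suppose {\rm(H)}. Then a.s.
\begin{equation}\label{dim}
\limsup_{r\to\infty}\frac{\log|A_\infty\cap Q(0,r)|}{\log r}\le\nu .
\end{equation}
In particular $A_\infty$ has zero density if $\al<d+2$. Equality holds in {\rm(\ref{dim})} if $\al\le3\vee d$, and the upper limit is a limit if $\ka\le\al\le3\vee d$.
\end{theorem}

The third theorem requires neither symmetry nor regularity of the tails. For $d=1$ let $Z$ and $\hat Z$ be the first strictly ascending and strictly descending ladder heights.

\begin{theorem}\label{T3}
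Let $S_n$ be any irreducible recurrent walk on $\Z$.

{\rm(i)} If $EZ<\infty$ or $E|\hat Z|<\infty$, then $D_n/n^2\to0$ a.s.

{\rm(ii)} If $EZ=E|\hat Z|=\infty$, then $\limsup D_n/n^2=\infty$ a.s.
\end{theorem}

\begin{remark}
(a) At $\al=3$ the exponents $\frac23$ ($d=2$) and $\frac12$ ($d=3$) are those of Kesten's upper bounds for ordinary DLA. We do not determine the exponent for $d\ge2$, $\al>3\vee d$.

(b) If $\al<\ka$, then $\nu>1/\beta$. Thus a region can go on filling long after the aggregate has grown past it. For $d=1$ and $\al\le2$ we have $\nu=(1-\al)\vee\frac12$.

(c) By \cite[Section 7]{U}, case (i) of Theorem \ref{T3} is the case in which the walk conditioned to avoid the origin eventually keeps one sign.
\end{remark}

As in \cite{AAK}, we run the aggregate in continuous time. In state $B$, the pair $(b,x)$ is chosen at rate $p(x-b)u_B(x)$. We call this event a \emph{birth}, with parent $b$, child $x$ and length $|x-b|$. Denote the process by $A(t)$ and its law when $A(0)=B$ by $\PP_B$; the subscript is omitted if $B=\{0\}$. Put $u_t=u_{A(t)}$, and write $f[I]=|I|^{-1}\sum_{x\in I}f(x)$.

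Theorems \ref{T1} and \ref{T2} rest on the following two estimates. In them
\begin{equation}\label{delta}
\de=\gamma\ \text{ if }\gamma>0,\qquad \de\in(0,\al)\ \text{ is arbitrary if }\gamma=0 .
\end{equation}
Constants $c,C$ are positive and may depend on $p$ and $\de$, but never on $B$.

\begin{proposition}\label{P1}
For every cube $I$ of side $r$ and every finite $B$ that meets $I$,
\[
\EE_B\int_0^\infty u_t[I]\,dt\le Cr^\de .
\]
\end{proposition}

\begin{proposition}\label{P2}
Let $m(r)=Cr^{\ka+\de}$ if $\al\ne2$ and $m(r)=Cr^{\ka+\de}\log(2+r)$ if $\al=2$, with $C$ large enough. For every cube $I$ of side $r$ and every finite $B\neq\emptyset$, the number $N_I$ of children ever born in $I$ satisfies
\[
\EE_BN_I\le m(r),\qquad \PP_B\big[N_I\ge k\lceil2m(r)\rceil\big]\le2^{-k}\quad(k=1,2,\dots).
\]
\end{proposition}

Because Proposition \ref{P1} is uniform in $B$, it can be proved by induction on the side of the cube. No comparison of parts of the aggregate with independent copies is needed.

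Section 3 contains the potential theory we use. The propositions are proved in Section 4, and Theorems \ref{T1}, \ref{T2} and \ref{T3} in Sections 5, 6 and 7. Routine estimates of transition probabilities are proved in Section 8 (Appendix).

\section{Preliminary lemmas}

Put $\Delta f(x)=\sum_yp(y-x)f(y)-f(x)$. We quote two known results. For the first see Spitzer \cite[Chapters III and VII]{S}, and \cite[Lemma 3.9]{U} together with the comment following it.

\medskip\noindent
{\bf Theorem A.} {\it For a recurrent walk, $a$ is non-negative and subadditive, $a(0)=0$ and $\Delta a=\mathbf 1_{\{0\}}$. The walk started at $x\ne0$ visits $x$ on average $a(x)+a(-x)$ times before hitting $0$. The function $u_B$ in {\rm(\ref{u})} is non-negative and independent of $\xi\in B$.}

\medskip\noindent
{\bf Theorem B} (\cite[Corollary 1(ii), Theorem 1(ii), Remark 2.1(b)]{U}). {\it Let the walk be recurrent and $d=1$.

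{\rm(i)} If $EZ=\infty$, then $a(x)=E_x[a(S_{\sigma_{(-\infty,0]}})]$ for $x>0$.

{\rm(ii)} If $EZ<\infty$, then $\sum_{x\ge1}\big(a(x)P[X>x]+a(-x)P[X<-x]\big)<\infty$.}

\medskip
For a transient walk put $G(x)=\sum_np^n(x)$.

\begin{lemma}\label{basic}
We have $\Delta u_B=e_B$, and $u_{B'}\le u_B$ if $B\subset B'$. Moreover:

{\rm(i)} in the recurrent case $|e_B|=1$, and $u_B(x)\le a(x-b)$ for every $b\in B$;

{\rm(ii)} in the transient case $u_B\le1$, $e_B\le1$ and $1-u_B(x)=\sum_bG(b-x)e_B(b)$.
\end{lemma}

\begin{proof}
The first identity holds because $u_B$ is harmonic off $B$ and zero on $B$. For $B\subset B'$ the strong Markov property gives
\begin{equation}\label{mono}
u_B(y)-u_{B'}(y)=E_y[u_B(S_{\bar\sigma_{B'}});\ \bar\sigma_{B'}<\infty]\ge0 .
\end{equation}
In the recurrent case, for $b\in B$,
\[
e_B(b)=\mathbf 1_{\{\xi\}}(b)+a(b-\xi)-E_b[a(S_{\sigma_B}-\xi)].
\]
The matrix $P_b[S_{\sigma_B}=b']$, $b,b'\in B$, is doubly stochastic by time reversal. Summing over $b$ gives $|e_B|=1$. The bound in (i) is (\ref{u}) with $\xi=b$. The identity in (ii) is the last exit decomposition.
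\end{proof}

The next lemma adds up the increments of the capacity of a growing set.

\begin{lemma}\label{energy}
Let the walk be symmetric and recurrent. Let $B_1=\{0\}$ and $B_{k+1}=B_k\cup\{x_k\}$ with $x_k\notin B_k$, and let $b_k\in B_k$. Then
\[
\sum_{k<n}\frac{u_{B_k}(x_k)^2}{2a(x_k-b_k)}\le\max_{y\in B_n}a(y).
\]
\end{lemma}

\begin{proof}
Write $B=B_k$, $B'=B_{k+1}$, $x=x_k$, and put
\[
g(y)=\sum_jP_y[S_j=x,\ j<\bar\sigma_B],\qquad H(b)=P_x[S_{\sigma_B}=b].
\]
By symmetry and time reversal, $\Delta g=H-\mathbf 1_{\{x\}}$. By (\ref{mono}), $u_{B'}=u_B-u_B(x)g/g(x)$. Hence
\[
e_{B'}-e_B=\frac{u_B(x)}{g(x)}\big(\mathbf 1_{\{x\}}-H\big).
\]
Multiply by $a$, sum, and use (\ref{u}) with $\xi=0$. This gives
\[
\sum_ya(y)e_{B'}(y)-\sum_ya(y)e_B(y)=\frac{u_B(x)^2}{g(x)} .
\]
By Theorem A, $g(x)\le2a(x-b_k)$. Now sum over $k$ and use $|e_{B_n}|=1$.
\end{proof}

From here to the end of Section 6 we assume (H). Put $h(r)=E[1\wedge|X|^2/r^2]$. For $r\ge1/\pi$,
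\begin{equation}\label{h}
h(r)\asymp r^{-(\al\wedge2)}\ \text{ if }\al\ne2,\qquad h(r)\asymp r^{-2}\log(2+r)\ \text{ if }\al=2 .
\end{equation}
In particular $r^dh(r)\ge cr^\ka$ and $h(r)\ge cr^{-\al}$. The following standard estimates are proved in the Appendix.

\begin{lemma}\label{std}
{\rm(i)} There is a constant $K\ge2$ such that for each $r\ge1$ there is an integer $n\le C/h(r)$ with
\[
P_x[S_n=y,\ S_k\in Q(z,Kr)\text{ for all }k\le n]\ge cr^{-d}\qquad(x,y\in Q(z,r)).
\]

{\rm(ii)} If $\ka>0$, then $\sum_{x\in I}G(x)\le Cr^{d-\ka}$ for every cube $I$ of side $r$, and $G(x)\le|x|^{-\ka+o(1)}$ as $|x|\to\infty$.

{\rm(iii)} If $\ka\le0$, the walk is recurrent and $a(x)\le C|x|^{-\ka}\log(2+|x|)$ for $x\ne0$.
\end{lemma}

Lemmas \ref{basic}(ii) and \ref{std}(ii) show that for every cube $I$ of side $r$,
\begin{equation}\label{cap}
1-u_B[I]\le C|e_B|\,r^{-\ka}\qquad\text{if }\ka>0 .
\end{equation}

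For a cube $I$ of side $r$, fix $z\in I$ and put $I^*=Q(z,Kr)$. In state $B$, the rate of births with both parent and child in $I^*$ is
\[
F_B(I^*)=\sum_{b\in B\cap I^*}\ \sum_{x\in I^*}p(x-b)u_B(x).
\]
The next lemma is a weak Harnack inequality with a source term. As usual it comes from a lower bound on the killed transition probability (cf.\ \cite{BL}). It is essential that $C_1$ does not depend on $J$.

\begin{lemma}\label{harnack}
There are constants $C_1,C_2$ such that for every cube $I$ of side $r$, every non-empty $J\subset I$ and every finite $B\neq\emptyset$,
\[
u_B[I]\le C_1u_B[J]+C_2\frac{r^{d-\ka}}{|J|}F_B(I^*).
\]
\end{lemma}

\begin{proof}
For functions on $I^*$ put $\Pi f(x)=\sum_{y\in I^*}p(y-x)f(y)$. Let $f=\mathbf 1_B\,\Pi u_B$, so that $\sum_{I^*} f=F_B(I^*)$. Off $B$ we have $\Pi u_B\le u_B$, since $u_B$ is harmonic there and non-negative everywhere. Thus $\Pi u_B\le u_B+f$ on $I^*$, and by iteration
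\[
\Pi^nu_B(x)\le u_B(x)+\sum_{k<n}\Pi^kf(x).
\]
Take $n\le Cr^{d-\ka}$ from Lemma \ref{std}(i). For $x\in J$ the left side is at least $c\,u_B[I]$. Average over $x\in J$ and use $\sum_x\Pi^kf(x)\le F_B(I^*)$.
\end{proof}

\begin{lemma}\label{flux}
Let $I$ be a cube of side $r$, $z\in I$ and $Q_j=Q(z,6\cdot2^jr)$. In state $B$, the rate of births with child in $I$ is at most
\[
Cr^dh(r)\sum_{j\ge0}2^{-j\al}u_B[Q_j].
\]
\end{lemma}

\begin{proof}
Parents outside $Q(z,2r)$ contribute at most
\[
P[|X|>r]\sum_{x\in I}u_B(x)\le Cr^dh(r)u_B[Q_0].
\]
Fix a $C^2$ function $\chi_0$ with $\mathbf 1_{[-2,2]^d}\le\chi_0\le\mathbf 1_{[-3,3]^d}$, and put $\chi(x)=\chi_0((x-z)/r)$. By symmetry of $p$, the remaining parents contribute at most
\[
\sum\chi\,e_B=\sum\chi\,\Delta u_B=\sum u_B\,\Delta\chi .
\]
Since $2\Delta\chi(x)=E[\chi(x+X)+\chi(x-X)-2\chi(x)]$, we have $|\Delta\chi|\le Ch(r)$. On $Q_j\setminus Q_{j-1}$, $j\ge1$, we have
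\[
\Delta\chi\le Cr^d(2^jr)^{-d-\al}\le Cr^dh(r)2^{-j\al}/|Q_j| .
\]
Summing these bounds proves the lemma.
\end{proof}

The total birth rate satisfies $c\le|e_B|\le|B|$; in the transient case the lower bound is (\ref{cap}) with $I$ a point of $B$. So $A(t)$ neither explodes nor stops, and $(A_n)$ is its jump chain.

Let $N(t)$ count the births selected by a predictable rule, and let $\Lambda(t)$ be the time integral of their rate. We shall often use that $\EE_BN(\infty)=\EE_B\Lambda(\infty)$. If $\Lambda(\infty)\le q$ a.s.\ for a constant $q>0$, then
\begin{equation}\label{chernoff}
\PP_B[N(\infty)\ge k]\le(eq/k)^k\qquad(k\ge q).
\end{equation}
This follows from the supermartingale $s^{N(t)}e^{-(s-1)\Lambda(t)}$ with $s=k/q$. Finally put
\[
\theta_I=\inf\{t\ge0:A(t)\cap I\ne\emptyset\}.
\]

\section{Proofs of Propositions \ref{P1} and \ref{P2}}

{\bf 4.1.} {\sc Proof of Proposition \ref{P1}.} Let $\Phi(r)$ be the supremum of $\EE_B\int_0^\infty u_t[I]\,dt$ over all cubes $I$ of side $r$ and all finite $B$ meeting $I$. Since $u_t$ vanishes on $A(t)$, we have $\Phi(1)=0$.

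Let $L\ge2$ be an integer and $r$ a multiple of $L$. Divide $I$ into $L^d$ cubes $J$ of side $r/L$. One of them, say $J_0$, meets $B$. Choose an integer $r_0$ such that $p(x)\ge c|x|^{-d-\al}$ for $|x|>r_0$, and put
\[
M=\big\lceil2(2r_0+1)^d\,r^{(\al+\ka)/2}\big\rceil,\qquad \zeta=\inf\{t\ge0:|A(t)\cap I^*|\ge M\}\le\infty .
\]

\emph{Before time $\zeta$.} At most $M$ children are born in $I^*$ up to time $\zeta$. Hence $\EE_B\int_0^\zeta F_{A(t)}(I^*)\,dt\le M$. Lemma \ref{harnack} with $J=J_0$ now gives
\begin{equation}\label{before}
\EE_B\int_0^\zeta u_t[I]\,dt\le C_1\Phi(r/L)+C_2L^dr^{-\ka}M .
\end{equation}

\emph{After time $\zeta$.} Fix one of the cubes $J$. For $t\ge\zeta$ and $x\in J$, at least $M/2$ points $b\in A(t)$ satisfy $r_0<|x-b|\le2Kr$. Children are therefore born in $J$ at a rate of at least
\[
cMr^{-d-\al}\sum_{x\in J}u_t(x)=cML^{-d}r^{-\al}u_t[J].
\]
At most one such birth occurs up to time $\theta_J$. Hence
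\[
\EE_B\int_0^\infty\mathbf 1_{\{\zeta\le t<\theta_J\}}u_t[J]\,dt\le CL^dr^\al/M .
\]
By the strong Markov property, $\EE_B\int_{\theta_J}^\infty u_t[J]\,dt\le\Phi(r/L)$. Since $u_t[I]$ is the mean of the numbers $u_t[J]$, we obtain
\begin{equation}\label{after}
\EE_B\int_\zeta^\infty u_t[I]\,dt\le\Phi(r/L)+CL^dr^\al/M .
\end{equation}

Add (\ref{before}) and (\ref{after}). Both $r^{-\ka}M$ and $r^\al/M$ are at most $Cr^{(\al-\ka)/2}\le Cr^\de$, so
\[
\Phi(r)\le(C_1+1)\Phi(r/L)+C_3L^dr^\de ,
\]
with $C_1$ and $C_3$ independent of $L$. As $\de>0$, we can fix $L$ with $L^\de\ge2(C_1+1)$. Induction on $j$ gives $\Phi(L^j)\le2C_3L^dL^{j\de}$. Any cube of side $r$ lies in a cube of side $L^j\in[r,Lr)$. Hence $\Phi(r)\le L^d\Phi(L^j)\le Cr^\de$. \qed

\medskip\noindent
{\bf 4.2.} {\sc Proof of Proposition \ref{P2}.} Suppose first that $B$ meets $I$. Then it meets every cube $Q_j$ of Lemma \ref{flux}. That lemma and Proposition \ref{P1} give
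\[
\EE_BN_I\le Cr^dh(r)\sum_{j\ge0}2^{-j\al}(2^jr)^\de\le C'r^{d+\de}h(r),
\]
because $\de<\al$. For general $B$, restart the process at $\theta_I$; this adds at most $1$. The first assertion now follows from (\ref{h}) and $\ka+\de>0$.

By Markov's inequality, $\PP_B[N_I\ge\lceil2m(r)\rceil]\le\frac12$ for every $B$. Restarting the process after each $\lceil2m(r)\rceil$ births in $I$ gives the second assertion. \qed

\medskip
Apply Proposition \ref{P2} to $Q(0,r)$ with $k=\lceil2\log_2r\rceil$, taking $\de$ arbitrarily small if $\gamma=0$. The Borel--Cantelli lemma yields
\begin{equation}\label{mass}
|A_\infty\cap Q(0,r)|\le r^{\nu+o(1)}\quad\text{a.s.}
\end{equation}

\section{Proof of Theorem \ref{T1}}

{\bf 5.1.} {\sc The lower bound.} Since $A_n\subset Q(0,D_n)$, (\ref{mass}) gives $D_n\ge n^{1/\nu-o(1)}$ a.s. This is the required bound when $\al\ge\ka$.

For $\al<\ka$ one long jump suffices, as in \cite{AAK}. Let $R=\lfloor n^{1/\al-\ep}\rfloor$, with $\ep>0$ so small that $n=o(R^\ka)$. Let $B\subset Q(0,R)$ and $|B|\le n$. For large $n$, (\ref{cap}) gives $u_B[Q(0,4R)]\ge\frac34$. Since $u_B\le1$, it follows that
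\[
\sum_{2R<|x|\le4R}u_B(x)\ge cR^d .
\]
By (\ref{glue}), the next child lies outside $Q(0,R)$ with probability at least $c|B|R^{-\al}/|e_B|\ge cR^{-\al}$. Hence $\PP[D_n\le R]\le\exp(-cn^{\al\ep})$, which is summable.

\medskip\noindent
{\bf 5.2.} {\sc The time taken and the longest birth.} Let $t_n$ be the time at which $|A(t)|$ reaches $n$. In the recurrent case $\EE t_n=n-1$.

\begin{lemma}\label{time}
If $\ka>0$, then $\EE t_n\le Cn^{\de/(\ka+\de)}$.
\end{lemma}

\begin{proof}
Let $I\ni0$ be a cube of side $r=\lceil n^{1/(\ka+\de)}\rceil$, and let $\eta=\inf\{t:u_t[I]\le\frac12\}$. Proposition \ref{P1} gives $\EE\eta\le Cr^\de$. Since $u_t$ decreases in $t$, (\ref{cap}) shows that the total birth rate is at least $cr^\ka$ from time $\eta$ on. Thus $\EE t_n\le Cr^\de+Cnr^{-\ka}$.
\end{proof}

Fix $\ep\in(0,1)$ and let $n$ be large. Until the end of 5.4, constants may depend on $\ep$, and \emph{with high probability} means with probability at least $1-Cn^{-c}$. Put
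\[
T=\begin{cases}n^{\gamma/\nu+\ep}&\text{if }\ka>0,\\ n^{1+\ep}&\text{if }\ka\le0,\end{cases}
\qquad R=n^{\beta+2\ep/(\al\wedge1)},\qquad D=\max_{x\in A_n}|x| .
\]
We shall prove that if $\al\le3\vee d$, then
\begin{equation}\label{goal}
D\le n^{5\ep}R\quad\text{with high probability.}
\end{equation}
This implies the upper bound in (i). Indeed $D_n\le2D$, the failure probabilities are summable along $n=2^j$, $D_n$ is non-decreasing, and $\ep$ is arbitrary.

We first show that with high probability
\begin{equation}\label{G1}
t_n\le T,\quad\text{and every birth up to time $t_n$ has length at most }R .
\end{equation}
The first part follows from Markov's inequality and the bounds on $\EE t_n$, with $\de$ small if $\gamma=0$. For the second, we use Lemma \ref{basic} to bound the expected number of births longer than $R$ up to time $t_n\wedge T$.

If $\ka>0$, this expectation is at most $nT\,P[|X|>R]\le CnTR^{-\al}\le Cn^{-\ep}$, because $1+\gamma/\nu=\al\beta$. If $\ka\le0$, then by Lemma \ref{std}(iii) it is at most
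\[
nT\,E[a(X);|X|>R]\le CnTR^{-(\al+\ka)}\log R\le Cn^{-\ep}\log n,
\]
because $(\al+\ka)\beta=2$ and $\al+\ka\ge1$. This proves (\ref{G1}).

\medskip\noindent
{\bf 5.3.} {\sc Proof of (\ref{goal}) for $\al\le\ka$.} Here the walk is transient and $T=n^\ep$. Give the origin weight $1$, and each child twice the weight of its parent. Each particle has children at rate at most $1$, so the total weight at time $t$ has mean at most $e^{2t}$. A particle of generation at least $4T$ therefore exists at time $T$ with probability at most $(e^2/16)^T$. With (\ref{G1}), this gives $D\le4TR$ with high probability.

\medskip\noindent
{\bf 5.4.} {\sc Proof of (\ref{goal}) for $\ka<\al\le3\vee d$.} Here
\[
\gamma=(\al-\ka)/2,\qquad\nu=(\al+\ka)/2=1/\beta,\qquad\nu+\gamma=\al .
\]
We must rule out that many short births carry the aggregate far beyond $R$. We use a multiscale form of Kesten's path counting \cite{K1}, with a count of the kind used for greedy lattice animals \cite{CGGK}. In the recurrent case, capacity increments take the place of Kesten's Beurling estimate. Losev and Smirnov \cite{LS} use this idea for nearest-neighbour models.

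A \emph{scale} is a number $\ell\in\{1,2,4,\dots\}$ with $\ell\le R$. There are $O(\log n)$ scales. A birth has scale $\ell$ if its length is in $[\ell,2\ell)$. The \emph{$\ell$-blocks} are the cubes $\ell z+\{0,\dots,\ell-1\}^d$, indexed by $z\in\Z^d$.

Only polynomially many blocks meet $Q(0,nR)$. So Proposition \ref{P2} shows that with high probability
\begin{equation}\label{G2}
|A_\infty\cap I|\le n^\ep\ell^\nu\quad\text{for all scales $\ell$ and all $\ell$-blocks $I$ meeting }Q(0,nR).
\end{equation}

\emph{Step 1: early births are sparse.} Consider a birth $(b,x)$ of scale $\ell$ at time $t$, and let $I$ be the $\ell$-block containing $b$. Call the birth \emph{early} if
\[
t\le T,\qquad|A(t-)\cap I|\le n^\ep\ell^\nu,\qquad(t-\theta_I)\,u_{t-}(x)\le n^{-3\ep}\ell^\gamma .
\]
In that case call the $\ell$-block $I$ \emph{marked}.

By Lemmas \ref{basic} and \ref{std}(iii), $u_{t-}(x)\le C\ell^2$ for a birth of scale $\ell$. Hence the time integral of the rate of early births of scale $\ell$ from a given $\ell$-block is at most
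\[
Cn^\ep\ell^{\nu-\al}\int_0^T\Big(C\ell^2\wedge\frac{n^{-3\ep}\ell^\gamma}s\Big)ds\le Cn^{-2\ep}\log n\le e^{-1}n^{-\ep}.
\]
By (\ref{chernoff}), any $k$ distinct $\ell$-blocks are all marked with probability at most $n^{-\ep k}$.

Put $\la=n^{\ep/(2d)}$ and $z_0=0$. The number of sequences $z_1,\dots,z_k$ with $\sum_{i=1}^k|z_i-z_{i-1}|\le\la k$ is at most
\[
e^k\Big(\sum_ze^{-|z|/\la}\Big)^k\le(Cn^{\ep/2})^k .
\]
Sum over $k\ge1$ and over the scales. We find that with high probability
\begin{equation}\label{G3}
\sum_{i=1}^k|z_i-z_{i-1}|>\la k
\end{equation}
whenever $k\ge1$ and $z_1,\dots,z_k$ index distinct marked blocks of the same scale.

The rest of the argument is deterministic. Assume (\ref{G1}), (\ref{G2}) and (\ref{G3}); in particular $A_n\subset Q(0,nR)$.

\emph{Step 2: a chain to the farthest particle.} Choose $y_0\in A_n$ with $|y_0|=D$. Given $y_j\ne0$, let $\ell_j$ be the scale of its birth and $I_j$ the $\ell_j$-block containing its parent. Let $y_{j+1}$ be the oldest particle in $I_j$. It is older than $y_j$, so the chain ends at the origin. Since $|y_j-y_{j+1}|<3\ell_j$,
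\[
D\le3W,\qquad\text{where }W=\sum_j\ell_j .
\]
If $y_j$ is born at time $t$, put $s_j=t-\theta_{I_j}$ and $w_j=u_{t-}(y_j)$. As $\theta_{I_j}$ is the birth time of $y_{j+1}$, we have
\begin{equation}\label{sumT}
\sum_js_j\le T .
\end{equation}

Suppose that $k\ge1$ of the births of the $y_j$ are early and have scale $\ell$. Their blocks $I_j$ are marked. They are also distinct, since their oldest particles are distinct. List them in order of time and apply (\ref{G3}). If two $\ell$-blocks contain $y$ and $y'$, their indices differ by at most $1+|y-y'|/\ell$. Hence $\la k<k+3W/\ell$, that is, $k\ell<3W/(\la-1)$.

Summing over the scales, we see that early births contribute at most $W/2$ to $W$. So there are a scale $\ell$ and a set $\mathcal J$ of indices of births of scale $\ell$ that are not early, such that with $k=|\mathcal J|$,
\begin{equation}\label{late}
D\le Ck\ell\log n,\qquad s_jw_j>n^{-3\ep}\ell^\gamma\quad(j\in\mathcal J).
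\end{equation}
The second inequality holds because (\ref{G1}) and (\ref{G2}) guarantee the other two conditions for being early.

\emph{Step 3: the transient case.} Here $\gamma\le1$. This is clear if $\al\le2$, since $\ka>0$. If $\al>2$, then $d\ge3$ and $\al\le d$, so $\gamma=(\al-d+2)/2\le1$.

Since $w_j\le1$, (\ref{sumT}) and (\ref{late}) give $k\le n^{3\ep}T\ell^{-\gamma}$. Also $T\le n^\ep R^\gamma$. Hence
\[
D\le Cn^{4\ep}R^\gamma\ell^{1-\gamma}\log n\le n^{5\ep}R .
\]

\emph{Step 4: the recurrent case.} Here $d\le2$, so $\al\le3$. Apply Lemma \ref{energy} to $A_1,\dots,A_n$, with the parents as the points $b_k$. Lemma \ref{std}(iii) and $D\le nR$ then give
\[
\sum_{j\in\mathcal J}w_j^2\le C(\ell D)^{-\ka}(\log n)^2 .
\]
By (\ref{late}), H\"older's inequality and (\ref{sumT}),
\[
k^3n^{-6\ep}\ell^{\al-\ka}\le\Big(\sum_{j\in\mathcal J}(s_jw_j)^{2/3}\Big)^3\le T^2\sum_{j\in\mathcal J}w_j^2 .
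\]
Since $T^2\le n^{2\ep}R^{\al+\ka}$, we get $k^3\le n^{9\ep}R^{\al+\ka}\ell^{-\al}D^{-\ka}$. The first inequality of (\ref{late}) now yields
\[
D^{3+\ka}\le n^{10\ep}R^{\al+\ka}\ell^{3-\al}\le n^{10\ep}R^{3+\ka}.
\]
As $3+\ka\ge2$, this proves (\ref{goal}). The proof of (i) is complete.

\medskip\noindent
{\bf 5.5.} {\sc Proof of} (ii). Here $\ka=1-\al$, $\de=\gamma=\al-\frac12$ and $\nu=\frac12$. If $n^2/\la\ge1$, Proposition \ref{P2} gives
\[
\PP[D_n\le n^2/\la]\le\frac{C(n^2/\la)^{1/2}}{n-1}\le C'\la^{-1/2}.
\]
If $n^2/\la<1$, this probability is zero.

For the other tail put $T=\la^{\al/2}n^{2\al-1}$ and $R=\la n^2$. By Lemma \ref{time}, $\PP[t_n>T]\le C\la^{-\al/2}$. Let $Y$ be the sum of $|x-b|\wedge R$ over all births up to time $t_n\wedge T$. Then
\[
\EE Y\le nT\,E[|X|\wedge R]\le CnTR^{1-\al}=C\la^{-\al/2}R .
\]
If $t_n\le T$ and $D_n\ge R$, then $Y\ge R$. Markov's inequality finishes the proof. \qed

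\section{Proof of Theorem \ref{T2}}

Inequality (\ref{dim}) is (\ref{mass}), and $\nu<d$ if $\al<d+2$. If $\ka\le\al\le3\vee d$, then $\beta=1/\nu$, and Theorem \ref{T1} gives
\[
|A_\infty\cap Q(0,r)|\ge\max\{n:D_n\le r\}=r^{\nu+o(1)}\quad\text{a.s.}
\]

It remains to prove equality in (\ref{dim}) for $\al<\ka$, when $\nu=\ka$. Apply Proposition \ref{P1} to the cubes $Q(0,r)$. Since $u_t$ decreases in $t$, almost surely $u_t(x)\to0$ for every $x$.

Fix such a realization. The random walk then hits $A_\infty$ with probability one from every starting point. By the Markov property it does so infinitely often, and therefore
\[
\sum_{x\in A_\infty}G(x)=\infty .
\]
If the upper limit in (\ref{dim}) were less than $\ka$, this sum would converge by Lemma \ref{std}(ii). \qed

\section{Proof of Theorem \ref{T3}}

In this section (H) is not assumed and time is discrete. Let $\mathcal F_n$ be the history up to the formation of $A_n$. Recall that $|e_B|=1$, and that $Ea(X)=1$ by Theorem A. Theorem B also applies to the reflected walk, whose potential function is $a(-x)$.

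\medskip
{\it Proof of} (i). By subadditivity, for $x\ge2$,
\[
(x-1)a(\pm x)\le2\sum_{z=1}^{x-1}a(\pm z).
\]
So Theorem B(ii) gives $E[|X|a(X)]<\infty$. Equivalently, $f(s)=E[a(X);|X|>s]$ is integrable on $(0,\infty)$.

Let $Y_n$ be the length of the birth that produces $A_{n+1}$. Then $D_n\le\sum_{k<n}Y_k$, and Lemma \ref{basic}(i) gives
\[
\PP[Y_n>s\mid\mathcal F_n]\le1\wedge nf(s).
\]
Put $Y_n'=Y_n\wedge n^2$. Since $\sum nf(n^2)<\infty$, a.s.\ $Y_n'=Y_n$ for all large $n$. By dominated convergence,
\[
\EE[Y_n'\mid\mathcal F_n]\le n\int_0^\infty\big(n^{-1}\wedge f(s)\big)ds=o(n).
\]
Moreover
\[
\sum_n\frac{\EE[(Y_n')^2]}{n^4}\le\sum_n\frac1{n^3}\int_0^{n^2}2sf(s)\,ds\le C\int_0^\infty f(s)\,ds<\infty .
\]
The martingale convergence theorem and Kronecker's lemma now give
\[
n^{-2}\sum_{k<n}\big(Y_k'-\EE[Y_k'\mid\mathcal F_k]\big)\to0\quad\text{a.s.}
\]
Hence $D_n/n^2\to0$ a.s.

\medskip
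{\it Proof of} (ii). For integers $x,y\ge0$ put $q(x,y)=e_{[-x,y]}(0)$ and $\psi(x)=q(x,x)$. By Lemma \ref{basic}, $q$ is non-increasing in each variable. By translation invariance,
\begin{equation}\label{one}
\sum_{x=0}^Rq(x,R-x)=|e_{[0,R]}|=1 .
\end{equation}

Write $\sigma=\sigma_{(-\infty,0]}$. For $z>0$, Theorem B(i) gives
\[
u_{[-x,0]}(z)\le a(z)-E_z[a(S_\sigma);S_\sigma\ge-x]\to0\qquad(x\to\infty).
\]
For $z\le0$ the left side is eventually zero. Since $u_{[-x,0]}\le a$ and $Ea(X)=1$, dominated convergence shows that $q(x,0)\to0$. In the same way, $E|\hat Z|=\infty$ implies $q(0,y)\to0$.

We claim that $\sum\psi(k)=\infty$. By (\ref{one}),
\[
1\le\sum_{0\le k\le R/2}\big[q(k,R-k)+q(R-k,k)\big].
\]
The $k$-th term is at most $2\psi(k)$ and tends to zero as $R\to\infty$. If $\psi$ were summable, the right side would tend to zero. This proves the claim. Since $\psi$ is monotone, it follows that
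\begin{equation}\label{div}
\sum_nn\,\psi(2Mn^2)=\infty\qquad\text{for every }M\in\mathbb N.
\end{equation}

Let $V_n=[-Mn^2,Mn^2]$. On the event $A_n\subset V_n$,
\begin{align*}
\PP[A_{n+1}\not\subset V_n\mid\mathcal F_n]&=\sum_{b\in A_n}\sum_{x\notin V_n}p(x-b)u_{A_n}(x)\\
&\ge\sum_{b\in A_n}e_{V_n}(b)\ge n\,\psi(2Mn^2).
\end{align*}
Off that event the conditional probability is $1$. By (\ref{div}) and L\'evy's extension of the Borel--Cantelli lemma, a.s.\ $D_{n+1}>Mn^2$ infinitely often. Since $M$ is arbitrary, (ii) follows. \qed

\section{Appendix}

We prove Lemma \ref{std}. By (\ref{h}),
\begin{equation}\label{scale}
h(\la r)\le C\la^{-(\al\wedge1)}h(r)\qquad(\la\ge1,\ r\ge1/\pi).
\end{equation}
Truncate the steps at $R$ and apply Kolmogorov's inequality to each coordinate. By symmetry this gives
\begin{equation}\label{max}
P_0\Big[\max_{k\le m}|S_k|>R\Big]\le Cmh(R).
\end{equation}

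The function $\varphi(\omega)=Ee^{i\omega\cdot X}$ is real, and
\begin{equation}\label{phi}
1-|\varphi(\omega)|\asymp1-\varphi(\omega)\asymp h(1/|\omega|)\qquad(\omega\in[-\pi,\pi]^d\setminus\{0\}).
\end{equation}
For small $\omega$, the upper bound follows from $1-\cos s\le2\wedge s^2$. The lower bound follows from (H) on summing $p(x)(1-\cos\omega\cdot x)$ over $|x|\le1/(d|\omega|)$. Away from zero $|\varphi|<1$, because $p(x)>0$ for all large $x$.

If $\rho\ge1$, $m\ge1/h(\rho)$ and $|\omega|\ge1/\rho$, then (\ref{scale}) and (\ref{phi}) give $|\varphi(\omega)|^m\le\exp\{-c(\rho|\omega|)^{\al\wedge1}\}$. Fourier inversion therefore yields
\begin{equation}\label{llt}
\sup_yp^m(y)\le C\rho^{-d},\qquad|p^m(y)-p^m(0)|\le C|y|\rho^{-d-1}\qquad(m\ge1/h(\rho)).
\end{equation}

\medskip
{\it Proof of} (i). Let $\rho=K_1r$ with $K_1\ge1$, and let $n=2\lceil1/h(\rho)\rceil$. Then $\varphi^n\ge0$ everywhere, and $\varphi^n\ge c$ for $|\omega|\le c'/\rho$. Hence $p^n(0)\ge c\rho^{-d}$. By (\ref{llt}) we can fix $K_1$ so large that
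\[
p^n(y-x)\ge c_1\rho^{-d}\qquad(x,y\in Q(z,r)).
\]
By (\ref{max}) and (\ref{llt}), the paths from $x$ to $y$ that leave $Q(z,Kr)$ by time $n/2$ have probability at most $Cn\,h((K-1)r)\rho^{-d}$. Time reversal gives the same bound for those that are outside it at a later time. By (\ref{scale}), the two bounds add up to at most $\frac12c_1\rho^{-d}$ if $K$ is large. Finally $n\le C/h(r)$ by (\ref{h}).

\medskip
{\it Proof of} (ii). Since $\ka>0$, (\ref{llt}) gives
\begin{equation}\label{tail}
\sum_{k\ge1/h(\rho)}\sup_yp^k(y)\le C\sum_{j\ge0}\frac{(2^j\rho)^{-d}}{h(2^{j+1}\rho)}\le C\rho^{-\ka}.
\end{equation}
Take $\rho=r$, and use $\sum_{x\in I}p^k(x)\le1$ for $k<1/h(r)$. This proves the first assertion.

For the second, let $R=|x|$ be large, $\rho=R^{1-\ep}$, $m=1/h(\rho)$ and $N\in\mathbb N$. Let $k<m$. The probability that $S_k=x$ and some step is longer than $R/2N$ is at most
\[
k\max_{|y|>R/2N}p(y)\le C_NmR^{-d-\al}.
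\]
If $S_k=x$ and there is no such step, the walk makes at least $N$ successive displacements longer than $R/2N$, each within $m$ steps. By (\ref{max}), (\ref{scale}) and the strong Markov property, this has probability at most $C_NR^{-\ep(\al\wedge1)N}$.

Since $m\le CR^{\al\wedge2}$, a large $N$ gives $\sum_{k<m}p^k(x)\le C_NR^{-\ka}$. Together with (\ref{tail}), this yields $G(x)\le C_\ep R^{-\ka(1-\ep)}$.

\medskip
{\it Proof of} (iii). If $\ka\le0$, then $\int d\omega/(1-\varphi)=\infty$ by (\ref{phi}), so the walk is recurrent. Moreover, integrating over $[-\pi,\pi]^d$,
\[
a(x)=\int\frac{1-\cos\omega\cdot x}{1-\varphi(\omega)}\,\frac{d\omega}{(2\pi)^d}\le C\int\frac{1\wedge|x|^2|\omega|^2}{|\omega|^{\al\wedge2}}\,d\omega\le C|x|^{-\ka}\log(2+|x|).
\]
This completes the proof of the lemma. \qed

\end{document}
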